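\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}
\title{A short proof of the blow up criterion\\ for nematic liquid crystal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Huang and Wang: if a classical solution of the nematic liquid crystal flow in $\R^3$ breaks down at a finite time $T_*$, then $|\omega|+|\nabla d|^2\notin L^1_tL^\infty_x(\R^3\times[0,T_*))$. Two heat kernel bounds show that otherwise $u\in L^2_tL^\infty_x$, and one energy estimate then bounds the solution in $H^s$, for any real $s\ge3$. The proof needs no enstrophy estimate, commutator estimate or logarithmic Sobolev inequality. The two dimensional criterion is recovered as well.
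\end{abstract}

\section{Introduction}

This paper concerns the breakdown of classical solutions to the nematic liquid crystal flow in $\R^n$, $n=2,3$:
\begin{align}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p&=-\Delta d\cdot\nabla d,\label{eq1}\\
\nabla\cdot u&=0,\label{eq2}\\
d_t+u\cdot\nabla d&=\Delta d+|\nabla d|^2d,\label{eq3}\\
(u,d)\big|_{t=0}&=(u_0,d_0).\label{eq4}
\end{align}
The unknowns are the velocity $u\in\R^n$, the pressure $p\in\R$ and the director $d\in S^2$. The viscosity $\nu$ is a positive constant, and $\omega=\nabla\times u$ denotes the vorticity.

These equations simplify the continuum theory of Ericksen \cite{E} and Leslie \cite{Le}. The analysis of such models goes back to Lin-Liu \cite{LL}, and global weak solutions in dimension two were constructed by Lin-Lin-Wang \cite{LLW} and Hong \cite{H}.

Fix $a\in S^2$ and a real number $s\ge n$. As usual, $d\in H^{s+1}(\R^n,S^2)$ means that $|d|=1$ and $d-a\in H^{s+1}$. Like \cite{HW}, we start from the standard local theory (see also \cite{CTW,Z}). A divergence free $u_0\in H^s$ and a $d_0\in H^{s+1}(\R^n,S^2)$ generate a unique solution with $|d|=1$ and
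\begin{equation}\label{class}
(u,d-a)\in C([0,T_0),H^s\times H^{s+1})\cap C^1([0,T_0),H^{s-2}\times H^{s-1}),
\end{equation}
where $T_0>0$ depends on the data only through an upper bound for $\|u_0\|_{H^s}+\|d_0-a\|_{H^{s+1}}$. Let $T_*$ be the maximal time of existence in this class. If $T_*$ is finite, then $\|u(t)\|_{H^s}+\|d(t)-a\|_{H^{s+1}}$ is unbounded on $[0,T_*)$, since otherwise the solution could be restarted close to $T_*$.

For constant $d$ the system is the Navier-Stokes equation. There a finite $T_*$ forces both $u\notin L^2_tL^\infty_x$, a Serrin type criterion that goes back to Leray \cite{L}, and $\omega\notin L^1_tL^\infty_x$, the criterion of Beale-Kato-Majda \cite{BKM}. Huang and Wang extended the second to liquid crystals.

\begin{theorem}[Huang-Wang \cite{HW}]\label{main}
Let $n=3$ and $s\ge3$. Suppose that $u_0\in H^s(\R^3,\R^3)$ is divergence free, $d_0\in H^{s+1}(\R^3,S^2)$, and $T_*<\infty$. Then
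\begin{equation}\label{crit}
\int_0^{T_*}\left(\|\omega(t)\|_{L^\infty}+\|\nabla d(t)\|_{L^\infty}^2\right)dt=\infty,
\end{equation}
and consequently $\limsup_{t\nearrow T_*}\left(\|\omega(t)\|_{L^\infty}+\|\nabla d(t)\|_{L^\infty}^2\right)=\infty$.
\end{theorem}

The proof in \cite{HW} has three stages: a coupled $L^2$ estimate for $\omega$ and $\Delta d$; an $H^3$ estimate, by commutator and Gagliardo-Nirenberg inequalities; and the logarithmic Sobolev inequality of \cite{BKM}. Hong-Li-Xin \cite{HLX} extended the theorem to $\omega\in L^1_tBMO_x$ and general Oseen-Frank energies, and Besov space versions appear in Liu-Zhao \cite{LZ} and Zhao \cite{Z}. These proofs also combine coupled energy estimates at two or more levels with a logarithmic argument.

Our purpose is to give a simpler proof. It rests on the inequality
$$
\|u(t)\|_{L^\infty}^2\le C\|\omega(t)\|_{L^\infty}\Big(\|u_0\|_{L^3}+\int_0^t\big(\|u\|_{L^\infty}^2+\|\nabla d\|_{L^\infty}^2\big)\,d\tau\Big),
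$$
which does not use the director equation (\ref{eq3}). If (\ref{crit}) fails, Gronwall's inequality gives $(u,\nabla d)\in L^2_tL^\infty_x$. The $H^s$ norm is then estimated directly, without passing through any lower norm.

Both steps have antecedents. The idea of bounding the small scales of $u$ by the vorticity, and the large scales by the equation in divergence form, comes from Serfati's work \cite{S} on nondecaying planar Euler flows; see \cite{AKLN}, and \cite{ST} for the viscous case. Lemma \ref{lem} is a three dimensional heat kernel version of that argument. The $L^2_tL^\infty_x$ criterion for $(u,\nabla d)$ is known \cite{CTW,HLX,LZ}, and Chen-Tan-Wu \cite{CTW} already apply Moser's product inequality to this system, after an $H^1$ estimate. None of these results is assumed below. The contribution here is the observation that Serfati's idea reduces Theorem \ref{main} to a single energy estimate.

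The same energy estimate gives the planar result of \cite{HW}. For this we do use an elementary logarithmic inequality, in place of the regularity theorem of \cite{LLW} invoked in \cite{HW}.

\begin{corollary}[Huang-Wang \cite{HW}]\label{cor}
Let $n=2$ and $s\ge2$. Suppose that $u_0\in H^s(\R^2,\R^2)$ is divergence free, $d_0\in H^{s+1}(\R^2,S^2)$, and $T_*<\infty$. Then
\begin{equation}\label{crit2}
\int_0^{T_*}\|\nabla d(t)\|_{L^\infty}^2\,dt=\infty,
\end{equation}
and consequently $\limsup_{t\nearrow T_*}\|\nabla d(t)\|_{L^\infty}=\infty$.
\end{corollary}

\section{Proof of Theorem 1.1}

We write $\|f\|_{H^r}=\|(1-\Delta)^{r/2}f\|_{L^2}$. Besides Duhamel's formula and the energy identity for the linear heat equation, we use two textbook inequalities. The first follows from H\"older's inequality and the scaling of the heat kernel in $\R^3$:
\begin{equation}\label{heat}
\|\nabla^ke^{\sigma\Delta}f\|_{L^\infty}\le C\sigma^{-\frac k2-\frac3{2q}}\|f\|_{L^q}\qquad(\sigma>0,\ k\ge0,\ 1\le q\le\infty).
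\end{equation}
The second is Moser's product inequality \cite[Corollary 2.86]{BCD}: for $r>0$ and $f,h\in H^r\cap L^\infty(\R^n)$,
\begin{equation}\label{moser}
\|fh\|_{H^r}\le C\left(\|f\|_{L^\infty}\|h\|_{H^r}+\|h\|_{L^\infty}\|f\|_{H^r}\right).
\end{equation}

Set
$$
v=d-a,\qquad S_{ij}=u_iu_j+\partial_id\cdot\partial_jd,\qquad m(t)=\left(\|u(t)\|_{L^\infty}^2+\|\nabla d(t)\|_{L^\infty}^2\right)^{1/2},
$$
so that $|v|\le2$ and $|S|\le m^2$. Equations (\ref{eq1}) and (\ref{eq3}) take the form
\begin{align}
u_t-\nu\Delta u+\nabla\big(p-\tfrac12|\nabla d|^2\big)&=-\nabla\cdot S,\label{equ}\\
v_t-\Delta v&=g:=|\nabla d|^2a-u\cdot\nabla d+|\nabla d|^2v.\label{eqv}
\end{align}

\begin{lemma}\label{lem}
Let $n=3$. There is an absolute constant $C$ such that, for $0\le t<T_*$,
\begin{equation}\label{key}
\int_0^tm^2\,d\tau\le\Big(\|u_0\|_{L^3}+\int_0^t\|\nabla d\|_{L^\infty}^2\,d\tau\Big)\exp\Big(C\int_0^t\|\omega\|_{L^\infty}\,d\tau\Big).
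\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $F(t)=\|u_0\|_{L^3}+\int_0^tm^2\,d\tau$. Since $u(t)\in H^s$, the function $e^{\sigma\Delta}u(t)$ tends uniformly to $u(t)$ as $\sigma\to0$, and to $0$ as $\sigma\to\infty$. Hence
\begin{equation}\label{rep}
u(t)=-\int_0^\infty\Delta e^{\sigma\Delta}u(t)\,d\sigma.
\end{equation}
We bound the integrand in two ways. First, $\Delta u=-\nabla\times\omega$, so (\ref{heat}) with $(k,q)=(1,\infty)$ gives
\begin{equation}\label{small}
\|\Delta e^{\sigma\Delta}u(t)\|_{L^\infty}\le C\sigma^{-1/2}\|\omega(t)\|_{L^\infty}.
\end{equation}
Second, the curl of (\ref{equ}) is $\omega_t-\nu\Delta\omega=-\nabla\times(\nabla\cdot S)$. Applying $-\nabla\times e^{\sigma\Delta}$ to Duhamel's formula for $\omega$, we find
$$
\Delta e^{\sigma\Delta}u(t)=\Delta e^{(\sigma+\nu t)\Delta}u_0+\int_0^t\nabla\times\nabla\times\big(\nabla\cdot e^{(\sigma+\nu(t-\tau))\Delta}S(\tau)\big)\,d\tau.
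$$
Both heat operators on the right act for a time at least $\sigma$. So (\ref{heat}), with $(k,q)=(2,3)$ for the first term and $(k,q)=(3,\infty)$ for the second, gives
\begin{equation}\label{large}
\|\Delta e^{\sigma\Delta}u(t)\|_{L^\infty}\le C\sigma^{-3/2}F(t).
\end{equation}
For $A,B\ge0$ we have $\int_0^\infty\min\{A\sigma^{-1/2},B\sigma^{-3/2}\}\,d\sigma=4\sqrt{AB}$. Thus (\ref{rep})--(\ref{large}) yield $\|u(t)\|_{L^\infty}^2\le C\|\omega(t)\|_{L^\infty}F(t)$, and therefore
$$
F'=m^2\le C\|\omega\|_{L^\infty}F+\|\nabla d\|_{L^\infty}^2.
$$
Gronwall's inequality now proves (\ref{key}). \eop

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} Suppose, to the contrary, that the integral in (\ref{crit}) is finite. Then $m\in L^2(0,T_*)$ by Lemma \ref{lem}. Define $X,Y\ge0$ by
$$
X^2=\|u\|_{H^s}^2+\|v\|_{H^{s+1}}^2,\qquad Y^2=\|u\|_{H^{s+1}}^2+\|v\|_{H^{s+2}}^2,
$$
so that $Y^2-X^2=\|\nabla u\|_{H^s}^2+\|\nabla v\|_{H^{s+1}}^2$. It suffices to bound $X$ on $[0,T_*)$. From here on, $C$ may depend on $s$ and $\nu$.

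Recall the energy identity for the heat equation. If $z\in C([0,T],H^r)$ and $z_t-\kappa\Delta z=f\in L^2(0,T;H^{r-1})$ with $\kappa>0$, then $z\in L^2(0,T;H^{r+1})$, the function $\|z\|_{H^r}^2$ is absolutely continuous, and
$$
\frac12\frac d{dt}\|z\|_{H^r}^2+\kappa\|\nabla z\|_{H^r}^2=\langle f,z\rangle_{H^r}\quad\text{for a.e. }t.
$$
Since $H^s$ is an algebra, $S$ and $g$ lie in $C([0,T_*),H^s)$. The identity therefore applies to (\ref{eqv}) with $r=s+1$. It also applies to (\ref{equ}) with $r=s$, once the pressure is removed by the orthogonal projection onto divergence free fields. With $\mu=\min\{1,\nu\}$, we conclude that for a.e.\ $t<T_*$, $Y(t)$ is finite and
\begin{equation}\label{energy}
\frac12\frac d{dt}X^2+\mu(Y^2-X^2)\le C\left(\|S\|_{H^{s+1}}+\|g\|_{H^{s+1}}\right)X.
\end{equation}

By (\ref{moser}), the product of any two components of $(u,\nabla d)$ has $H^{s+1}$ norm at most $CmY$. This covers $S$ and the first two terms of $g$. For the last term, (\ref{moser}) and $|v|\le2$ give
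$$
\big\||\nabla d|^2v\big\|_{H^{s+1}}\le C\Big(\big\||\nabla d|^2\big\|_{H^{s+1}}+\|\nabla d\|_{L^\infty}^2\|v\|_{H^{s+1}}\Big)\le C(mY+m^2X).
$$
The right side of (\ref{energy}) is thus at most $C(mXY+m^2X^2)\le\mu Y^2+Cm^2X^2$, and so
\begin{equation}\label{ode}
\frac d{dt}X^2\le C(1+m^2)X^2.
\end{equation}
As $m\in L^2(0,T_*)$ and $T_*<\infty$, Gronwall's inequality bounds $X$ on $[0,T_*)$. This contradicts the maximality of $T_*$ and proves (\ref{crit}). The assertion on the upper limit follows, because the integrand in (\ref{crit}) is continuous on $[0,T_*)$. \eop

\bigskip
\noindent{\bf Proof of Corollary \ref{cor}.} The derivation of (\ref{ode}) did not use Lemma \ref{lem}, and it is unchanged for $n=2$, $s\ge2$. Test (\ref{eq1}) with $u$ and (\ref{eq3}) with $-(\Delta d+|\nabla d|^2d)$. Since $d$ is orthogonal to $d_t+u\cdot\nabla d$, the sum is the usual energy law
$$
\frac12\frac d{dt}\left(\|u\|_{L^2}^2+\|\nabla d\|_{L^2}^2\right)+\nu\|\nabla u\|_{L^2}^2+\big\|\Delta d+|\nabla d|^2d\big\|_{L^2}^2=0.
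$$
In particular $u\in L^2(0,T_*;H^1)$.

Following Brezis-Gallouet \cite{BG}, we split $\int_{\R^2}|\hat u|\,d\xi$ at $|\xi|=R\ge e$ and apply the Cauchy-Schwarz inequality to each part:
$$
\|u\|_{L^\infty}\le C(\ln R)^{1/2}\|u\|_{H^1}+CR^{-1}\|u\|_{H^2}.
$$
Choose $R=e+X^2$ and put $y=\ln R\ge1$. Then $\|u\|_{L^\infty}^2\le C(1+\|u\|_{H^1}^2)y$, and (\ref{ode}) implies
$$
y'\le C(1+m^2)\le C\left(1+\|u\|_{H^1}^2+\|\nabla d\|_{L^\infty}^2\right)y.
$$
If the integral in (\ref{crit2}) were finite, then $y$, and hence $X$, would be bounded on $[0,T_*)$, which is impossible. The assertion on the upper limit follows as before. \eop

\bigskip
\noindent{\bf Remark.} The results also hold under two other readings of the solution class.

(i) In \cite{HW} the time regularity is written as $C^1$ with values in $H^{s-1}\times H^s$. By (\ref{equ}) and (\ref{eqv}), that class is exactly (\ref{class}) with $s+1$ in place of $s$, so it is covered above.

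(ii) One may take $d\in H^{s+1}(\R^n,S^2)$ to mean only that $|d|=1$ and $\nabla d\in H^s$. In that case put $X=\|(u,\nabla d)\|_{H^s}$ and $Y=\|(u,\nabla d)\|_{H^{s+1}}$, and derive (\ref{energy}) using the gradient of (\ref{eq3}). In estimating $g=|\nabla d|^2d-u\cdot\nabla d$, split $d=a+v$ with $a=e^{\Delta}d$. Each derivative of $a$ is bounded by a constant depending only on its order, so multiplication by $a$ is bounded on $H^{s+1}$, uniformly in $t$. Moreover $|v|\le2$, and $\|v\|_{H^{s+1}}\le CX$ because $1-e^{-|\xi|^2}\le\min\{1,|\xi|\}$. Hence (\ref{ode}) follows as before.

\begin{thebibliography}{99}

\bibitem{AKLN} D. M. Ambrose, J. P. Kelliher, M. C. Lopes Filho, H. J. Nussenzveig Lopes, Serfati solutions to the 2D Euler equations on exterior domains. J. Differential Equations 259 (2015), 4509--4560.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations. Springer, 2011.

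\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations. Comm. Math. Phys. 94 (1984), 61--66.

\bibitem{BG} H. Brezis, T. Gallouet, Nonlinear Schr\"odinger evolution equations. Nonlinear Anal. 4 (1980), 677--681.

\bibitem{CTW} Q. Chen, Z. Tan, G. Wu, LPS's criterion for incompressible nematic liquid crystal flows. arXiv:1211.5682.

\bibitem{E} J. L. Ericksen, Hydrostatic theory of liquid crystals. Arch. Ration. Mech. Anal. 9 (1962), 371--378.

\bibitem{H} M.-C. Hong, Global existence of solutions of the simplified Ericksen-Leslie system in dimension two. Calc. Var. Partial Differential Equations 40 (2011), 15--36.

\bibitem{HLX} M.-C. Hong, J. Li, Z. Xin, Blow-up criteria of strong solutions to the Ericksen-Leslie system in $\R^3$. arXiv:1303.4488.

\bibitem{HW} T. Huang, C. Wang, Blow up criterion for nematic liquid crystal flows. Comm. Partial Differential Equations 37 (2012), 875--884. arXiv:1104.5683.

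\bibitem{L} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace. Acta Math. 63 (1934), 193--248.

\bibitem{Le} F. M. Leslie, Some constitutive equations for liquid crystals. Arch. Ration. Mech. Anal. 28 (1968), 265--283.

\bibitem{LLW} F. H. Lin, J. Lin, C. Wang, Liquid crystal flows in two dimensions. Arch. Ration. Mech. Anal. 197 (2010), 297--336.

\bibitem{LL} F. H. Lin, C. Liu, Nonparabolic dissipative systems modeling the flow of liquid crystals. Comm. Pure Appl. Math. 48 (1995), 501--537.

\bibitem{LZ} Q. Liu, J. Zhao, Logarithmical blow-up criteria for the nematic liquid crystal flows. arXiv:1209.5623.

\bibitem{ST} O. Sawada, Y. Taniuchi, A remark on $L^\infty$ solutions to the 2-D Navier-Stokes equations. J. Math. Fluid Mech. 9 (2007), 533--542.

\bibitem{S} P. Serfati, Solutions $C^\infty$ en temps, $n$-log Lipschitz born\'ees en espace et \'equation d'Euler. C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995), 555--558.

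\bibitem{Z} J. Zhao, BKM's criterion for the 3D nematic liquid crystal flows via two velocity components and molecular orientations. arXiv:1503.08962.

\end{thebibliography}
\end{document}
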